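\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathfrak{X}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[A general form of Hall's theorem]{On a general form of Hall's theorem on
$p$-groups of symplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the characteristic abelian subgroups of a finite $p$-group $S$ have rank at
most~$r$, then $S$ has a characteristic subgroup $N$ of class at most two such
that $S/N$ has sectional rank $O(r)$, uniformly in~$p$. This order of growth is
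best possible. We prove a similar result for orders, and show that every abelian
section of $S$ has order at most the square of the order of some characteristic
subgroup of class at most two. The proofs rest on a measuring argument and a
replacement theorem for filtrations.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
\noindent
Oliver's work on classifying spaces of fusion systems led him to a problem about
finite $p$-groups $S$ of odd order~\cite{Oliver}: does the Thompson subgroup
$J(S)$ lie in a certain characteristic subgroup $\xx(S)$, which is assembled
from normal subgroups satisfying a commutator condition? Green, H\'ethelyi and
Mazza proposed a stronger conjecture and verified it for several families of
groups~\cite{GHM}; see~\cite{DuanAn} for recent progress. The topological
question was settled by Chermak~\cite{Chermak}.

Behind the group-theoretic question lies a familiar difficulty: large abelian
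subgroups need not be normal. One would like to know how much of a $p$-group is
accounted for by its characteristic subgroups of small class. This paper does
not decide Oliver's conjecture. It gives a quantitative answer to the wider
question, for all finite $p$-groups and all primes.

The model is a theorem of P.~Hall \cite[Theorem~5.4.9]{Gorenstein}. If every
characteristic abelian subgroup of $S$ is cyclic, then $S$ is of
\emph{symplectic type}: it is a central product of a trivial or extraspecial
group with a group which is cyclic, dihedral, semidihedral or generalized
quaternion. Thus $S$ consists of a piece of class at most two, which may be
arbitrarily large, and a piece of very small rank.

For larger ranks the known results bound all the abelian \emph{normal}
subgroups. If these have rank at most $r$ and $p$ is odd, then by a theorem of
Thompson every subgroup of $S$ is generated by $r(r+1)/2$ elements
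\cite[III.12.3]{Huppert}. See Halasi, Podoski, Pyber and Szab\'o~\cite{HPPS} for
refinements and for $p=2$. Such bounds have to be quadratic in~$r$, because of
groups of class two constructed by Ol'shanskii~\cite{Olshanskii}. Our main
result says that class two is the only obstacle to a linear bound, even when one
only has control of the characteristic abelian subgroups.

\begin{theorem}
\label{thm:rank}
There is an absolute constant $c_0$ with the following property. Let $S$ be a
finite $p$-group whose characteristic abelian subgroups have rank at most~$r$.
Then $S$ has a characteristic subgroup $N$ of class at most two, and of exponent
dividing $p$ (dividing $4$ if $p=2$), such that every subgroup of $S/N$ is
generated by $c_0r$ elements.
\end{theorem}

\noindent
Throughout the paper we write $\ell(H)=\log_p\abs{H}$, and $[X,Y;n]$ for the
left-normed commutator $[X,Y,\ldots,Y]$ with $n$ copies of~$Y$. A \emph{section}
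is a quotient of a subgroup. The proofs in this introduction combine results
from the later sections, none of which depends on the theorems stated here.

\begin{proof}
Take $N$ of largest order among the characteristic subgroups with the stated
class and exponent. Suppose that some subgroup of $S/N$ needs $d$ generators. By
Lemma~\ref{lemma:Thompson} with $e=2$, there is a subgroup $H\geq N$ such that
$H/N$ has class at most two, exponent at most $p^3$, and order at least~$p^d$.

Let $E\leq D$ be the subgroups of $S$ provided by Lemma~\ref{lemma:critical}.
Then $\ell(E)\leq 3r$, and every subgroup of $C_S(D)$ is generated by $3r$
elements. The group $H$ has a normal series of length ten with elementary
abelian factors, so $\ell(C_H(D))\leq 30r$. By Proposition~\ref{prop:class21},
$H$ has a subgroup $H_0$ of class at most $21$ and index at most $p^{33r}$.

As $H_0$ has exponent at most $p^5$, it has a central series of length $105$
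with elementary abelian factors. Proposition~\ref{prop:exponent} gives
$\ell(H_0)\leq\ell(N)+12086r$. Hence $d\leq\ell(H/N)\leq 12119r$.
\end{proof}

\noindent
There is a companion result for orders. Recall that every finite $p$-group $S$
has a \emph{critical} subgroup, that is, a characteristic subgroup $D$ with
$[D,S]\leq Z(D)=C_S(D)$ \cite[Theorem~5.3.11]{Gorenstein}. If $\abs{Z(D)}=p^k$,
then $C_S(Z(D))$ is a characteristic subgroup of class at most two and index at
most $p^{k(k-1)/2}$. The next theorem replaces this quadratic exponent by one
which is almost linear.

\begin{theorem}
\label{thm:order}
Let $S\neq1$ be a finite $p$-group, and let $p^k$ be the largest order of a
characteristic abelian subgroup. Let $N$ have largest order among the
characteristic subgroups of class at most two. Then:
\begin{enumerate}
\item
Every abelian section of $S/N$ has order at most $p^{13k}$.
\item
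For each integer $j\geq0$, every section of $S$ of class at most $2^j+1$ has
order at most $\abs{N}\,p^{(j+6)k}$.
\item
$\abs{S:N}\leq p^{k(8+\log_2k)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is Proposition~\ref{prop:classc}. For the other parts, let $D$ be a
critical subgroup of $S$ and put $E=Z(D)$, so that $\ell(E)\leq k$.

Suppose that $S/N$ has an abelian section of order~$p^a$. By
Lemma~\ref{lemma:Thompson} with $e$ large, there is a subgroup $H\geq N$ such
that $H/N$ has class at most two and order at least~$p^a$. Since $C_H(D)\leq E$,
Proposition~\ref{prop:class21} provides a subgroup of $H$ of class at most $21$
and index at most $p^{2k}$. Now (2) with $j=5$ gives $\ell(H)\leq\ell(N)+13k$,
proving~(1).

As $[E,S;k]=1$, we have $[D,S;k+1]=1$. Remark~\ref{rk:Kaloujnine} shows that
$\gamma_{k+1}(S)\leq C_S(D)=E$, and so $S$ has class at most~$2k$. Taking
$j=\lceil\log_2 2k\rceil$ in (2) yields~(3).
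\end{proof}

\begin{example}
Extraspecial groups of exponent $p$ have $r=k=1$, so $N$ cannot be taken abelian
in either theorem. Next let $P$ have order $p^4$ and class three, and let $S$ be
the direct product of $m$ copies of~$P$. Then $r\leq k\leq4m$. A normal subgroup
$N$ of class at most two projects to a proper subgroup of each factor, so $S/N$
has an elementary abelian quotient of rank~$m$. Hence Theorem~\ref{thm:rank} and
Theorem~\ref{thm:order}\,(1) are best possible apart from the constants, which
we have not tried to optimize.
\end{example}

\noindent
We do not prove that the logarithm in Theorem~\ref{thm:order}\,(3) can be
removed. By part~(1), this would follow from a positive answer to Pyber's
question whether the order of a $p$-group is polynomially bounded by that of its
largest abelian section \cite[14.76]{Kourovka}.

Our third result needs no hypothesis on abelian subgroups. Thompson showed that
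a $p$-group with an abelian section of order $p^a$ has a subgroup of class at
most two and order at least~$p^a$ \cite{Thompson}; see also~\cite{Sabatini}. His
subgroup need not be normal. Gonz\'alez-S\'anchez and Klopsch obtained normal
subgroups of this kind when $a$ is small compared with~$p$ \cite{GSK}. At the
price of a square root, one can always have a characteristic subgroup.

\begin{theorem}
\label{thm:square}
Every finite $p$-group $S$ has a characteristic subgroup $N$ of class at most
two such that each abelian section of $S$ has order at most $\abs{N}^2$. In
particular, if $\abs{S}=p^n>1$ then $\ell(N)\geq n/(2+2\log_2n)$.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:square}. For the second, apply the
first to the factors of the derived series, of which there are at most
$1+\log_2n$.
\end{proof}

\noindent
Finally we record two consequences of Theorem~\ref{thm:rank}. The first shows
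that powerful groups take over the role of the cyclic factor in Hall's theorem.

\begin{corollary}
Let $S\neq1$, $r$ and $N$ be as in Theorem~\ref{thm:rank}.
\begin{enumerate}
\item
$S/N$ has a powerful characteristic subgroup of index $p^{O(r\log 2r)}$.
\item
If $p\geq5$, then every subgroup of $S/\xx(S)$ is generated by $c_0r$ elements.
\end{enumerate}
\end{corollary}

\begin{proof}
A finite $p$-group whose subgroups are all generated by $s$ elements has a
powerful characteristic subgroup of index at most $p^{s+s\lceil\log_2s\rceil}$
\cite[Theorem~2.13]{DDMS}. This gives~(1). By its definition, $\xx(S)$ contains
every normal subgroup $Q$ with $[\Omega_1(S),Q;p-1]=1$. Since $[S,N;3]=1$, we
have $N\leq\xx(S)$ for $p\geq5$.
\end{proof}

\subsection*{Structure of the paper}
In Section~\ref{section:measure} we measure the size of a filtration, and show
that a filtration of largest measure can be chosen characteristic.
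Section~\ref{section:replacement} contains the key step: for suitable measures,
the largest measure cannot increase on passing to a quotient group. In
Section~\ref{section:halving} we use these two facts to construct characteristic
subgroups of class at most two. Section~\ref{section:cubic} shows how large
subgroups of $S/N$ give rise to large subgroups of $S$ of bounded class. We pass
from orders to ranks in Section~\ref{section:exponent}.

\section{A measuring argument for filtrations}
\label{section:measure}
\noindent
This section extends the idea of the measuring argument of Chermak and
Delgado~\cite{CD} from subgroups to filtrations. The device of making an optimal
filtration unique by strict convexity is borrowed from Kempf's work in invariant
theory~\cite{Kempf}. Real-indexed filtrations of groups go back to
Lazard~\cite{Lazard}. From now on $S$ is a finite $p$-group.

\begin{defn}
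A \emph{filtration} in $S$ is a family $F=(F_t)$ of subgroups of~$S$, indexed by
the real numbers $t>0$, such that
\begin{enumerate}
\item[(F1)] $F_t=\bigcap_{0<s<t}F_s$ for all $t$;
\item[(F2)] $[F_s,F_t]\leq F_{s+t}$ for all $s,t$;
\item[(F3)] $F_t=1$ for $t>1$.
\end{enumerate}
It is \emph{normal} or \emph{characteristic} if all its terms are so in~$S$. It
is \emph{restricted} if $x^p\in F_{2t}$ whenever $x\in F_t$.
\end{defn}

\begin{notn}
For $t\geq0$ put $F_{t+}=\bigcup_{s>t}F_s$. We do not require that $F_{0+}=S$.
By (F2), each $F_t$ is normal in $F_{0+}$. For $t>0$ put
$\ell_t(F)=\ell(F_t/F_{t+})$. The \emph{jumps} of $F$ are the finitely many
$t\in(0,1]$ with $\ell_t(F)\neq0$. For a function $f\colon[0,1]\to\mathbb{R}$
with $f(0)=0$, set
\[
\mu_f(F)=\sum_{t>0}f(t)\,\ell_t(F) \, .
\]
The \emph{weight} $w(x)$ of $x\in S$ is the largest $t$ with $x\in F_t$, where
$w(1)=\infty$, and $w(x)=0$ for $x\notin F_{0+}$.
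\end{notn}

\begin{remark}
\label{rk:class}
By (F2) we have $\gamma_j(F_t)\leq F_{jt}$, so $F_t$ has class at most $1/t$. In
particular $F_{1/2+}$ is abelian, and $F_{1/3+}$ has class at most two. If $F$
is restricted and $2^jt>1$, then $F_t$ has exponent at most~$p^j$.
\end{remark}

\begin{lemma}
\label{lemma:midpoint}
Let $F,F'$ be normal filtrations in~$S$. Put $F_0=F'_0=S$, and define
\[
F''_t=\prod_{a,b\geq0,\ a+b\geq2t}(F_a\cap F'_b) \, .
\]
Then $F''$ is a normal filtration, which is restricted if $F$ and $F'$ are. For
every concave $f$ with $f(0)=0$ we have
\[
2\mu_f(F'')\geq\mu_f(F)+\mu_f(F') \, .
\]
If $f$ is strictly concave and $F\neq F'$, then this inequality is strict.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the finite set of pairs $(a,b)$ in which $a$ is zero or a jump
of~$F$, and $b$ is zero or a jump of~$F'$. The product defining $F''_t$ may be
restricted to~$\Gamma$, which gives (F1) and (F3). We have
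\[
[F_a\cap F'_b,\,F_c\cap F'_d]\leq F_{a+c}\cap F'_{b+d} \, ,
\]
using normality if an index is zero. As commutators distribute over products of
normal subgroups, (F2) follows. If $F$ and $F'$ are restricted, then the abelian
group $F''_t/F''_{2t}$ is generated by elements of order at most~$p$, so $F''$
is restricted.

For $(a,b)\in\Gamma$ put $B_{a,b}=(F_{a+}\cap F'_b)(F_a\cap F'_{b+})$ and
$d(a,b)=\ell\bigl((F_a\cap F'_b)/B_{a,b}\bigr)$. Order $\Gamma$ componentwise.
For an upward closed subset $U\subseteq\Gamma$, let $P_U$ be the product of the
groups $F_a\cap F'_b$ with $(a,b)\in U$. We claim that
\begin{equation}
\label{eqn:upset}
\ell(P_U)=\sum_{(a,b)\in U}d(a,b) \, .
\end{equation}
Let $(a,b)$ be minimal in~$U$, and put $U'=U\setminus\{(a,b)\}$. Then
$B_{a,b}\leq P_{U'}\leq F_{a+}F'_{b+}$. Two applications of the modular law give
$F_a\cap F'_b\cap F_{a+}F'_{b+}=B_{a,b}$. Hence $\ell(P_U/P_{U'})=d(a,b)$, and
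\eqref{eqn:upset} follows by induction.

Each of $F_t$, $F'_t$ and $F''_t$ has the form $P_U$. So \eqref{eqn:upset} shows
that
\[
2\mu_f(F'')-\mu_f(F)-\mu_f(F')
=\sum_{(a,b)\in\Gamma}d(a,b)\Bigl(2f\bigl(\tfrac{a+b}{2}\bigr)-f(a)-f(b)\Bigr)
\geq0 \, .
\]
If $f$ is strictly concave and equality holds, then $d(a,b)=0$ for $a\neq b$. In
that case \eqref{eqn:upset} shows that $F_t$, $F'_t$ and $F_t\cap F'_t$ have the
same order for each~$t$, and so $F=F'$.
\end{proof}

\begin{proposition}
\label{prop:optimal}
Let $f\colon[0,1]\to\mathbb{R}$ be continuous and concave, with $f(0)=0$.
\begin{enumerate}
\item
Among the normal filtrations in $S$ for which $\mu_f$ is largest, there is
exactly one, $F(S)$, for which $\sum_tt^2\ell_t$ is smallest. It is
characteristic.
\item
We have $\mu_f(F)\leq\mu_f(F(S))$ for every filtration $F$ in~$S$, normal or not.
\end{enumerate}
The same statements hold within the class of restricted filtrations.
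\end{proposition}

\begin{proof}
Normal filtrations correspond to the functions $w\colon S\setminus\{1\}\to[0,1]$
which, with $w(1)=\infty$, satisfy
\[
w(xy)\geq\min(w(x),w(y)) \quad\text{and}\quad w([x,y])\geq w(x)+w(y)
\]
for all $x,y\in S$. The restricted ones also satisfy $w(x^p)\geq2w(x)$. In
either case we obtain a nonempty compact set. Let $t_i$ be the $p^i$th largest
value of $w$ on~$S$, counted with multiplicity. Then
$\mu_f=\sum_{i=1}^{\ell(S)}f(t_i)$, which is continuous in~$w$. The same applies
to $\mu_g$ for $g(t)=-t^2$. So there is a filtration which maximizes $\mu_f$
and, subject to this, maximizes~$\mu_g$. If there were two, then
Lemma~\ref{lemma:midpoint} would produce a better one. Being unique, $F(S)$ is
invariant under every automorphism of~$S$.

For (2), choose a subnormal series
$F_{0+}=H_0\trianglelefteq H_1\trianglelefteq\cdots\trianglelefteq H_n=S$. Then
$F$ is normal in~$H_0$. Also $F(H_i)$ is characteristic in~$H_i$, and therefore
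normal in $H_{i+1}$. Hence
$\mu_f(F)\leq\mu_f(F(H_0))\leq\cdots\leq\mu_f(F(H_n))$.
\end{proof}

\section{A replacement theorem}
\label{section:replacement}

\begin{notn}
For a real number $n\geq2$ define
\[
f_n(t)=\min\bigl(nt,\ 1,\ n(1-t)\bigr) \qquad (0\leq t\leq1) \, .
\]
This function is concave, and it satisfies $f_n(t)=f_n(1-t)$. We write $\mu_n$
for $\mu_{f_n}$, and $m_n(S)$ for the largest value of $\mu_n$ on the
filtrations in~$S$. By Proposition~\ref{prop:optimal}, this value is attained by
a characteristic filtration.
\end{notn}

\noindent
The proof of the next result is a continuous version of Thompson's
argument~\cite{Thompson}, which we recall in Lemma~\ref{lemma:Thompson}.
Thompson passes to the kernel of a commutator pairing. We instead lower the
weights of the elements outside that kernel by a small amount.

\begin{theorem}
\label{thm:replacement}
If $H$ is a section of~$S$, then $m_n(H)\leq m_n(S)$ for all $n\geq2$.
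\end{theorem}

\begin{proof}
For subgroups this is clear. By induction it remains to treat $\bar S=S/K$,
where $K$ is central of order~$p$. Write $f=f_n$, and let $\bar F=F(\bar S)$ be
the filtration of Proposition~\ref{prop:optimal}\,(1). Let $E_t$ be the preimage
of $\bar F_t$ in~$S$. Then $E_t\trianglelefteq S$ and $[E_s,E_t]\leq E_{s+t}$,
and $E_t=K$ for $t>1$. It suffices to show that
\begin{equation}
\label{eqn:lift}
[E_s,E_t]=1 \quad\text{whenever } s+t>1 \, .
\end{equation}
For then we obtain a filtration $F$ in $S$ by setting $F_t=E_t$ for $t\leq1$ and
$F_t=1$ for $t>1$, and $\mu_n(F)=\mu_n(\bar F)+f(1)=m_n(\bar S)$.

Suppose that \eqref{eqn:lift} fails. If $[E_s,E_t]\neq1$ then $s,t\leq1$, and we
may increase $s$ and $t$ to jumps of $\bar F$ without changing $E_s$ or~$E_t$.
So there is a largest value $b$ of $s+t$ for which $[E_s,E_t]\neq1$, and $b>1$.
Define normal subgroups of $S$ by
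\[
M_t=C_{E_t}(E_{b-t}) \quad (0<t<b) \, , \qquad M_t=K \quad (t\geq b) \, .
\]
The choice of $b$ gives $E_{t+}\leq M_t\leq E_t$. Put $\rho_t=\ell(E_t/M_t)$.
This is zero unless $t$ is a jump of~$\bar F$, and it is not always zero. For
$0<t<b$ the commutator map $E_t\times E_{b-t}\to K$ is bimultiplicative, with
kernels $M_t$ and $M_{b-t}$. As $K$ has order~$p$, we have
\begin{equation}
\label{eqn:symmetry}
\rho_t=\rho_{b-t} \, .
\end{equation}
Next we check that
\begin{equation}
\label{eqn:subring}
[M_s,M_t]\leq M_{s+t} \, .
\end{equation}
This is clear if $s+t\geq b$. Otherwise put $u=b-s-t>0$. Then
$[M_t,E_u,M_s]\leq[E_{b-s},M_s]=1$, and similarly $[E_u,M_s,M_t]=1$. The Three
Subgroups Lemma gives $[M_s,M_t,E_u]=1$, as required.

Choose $\delta>0$ smaller than $b-1$, and smaller than every positive number of
the form $u$, $u-s$ or $u-s-t$, where $s,t,u$ are jumps of~$\bar F$. Let $w$ be
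the weight function of~$\bar F$, and define $w'$ on $\bar S$ by
\[
w'(x)=\begin{cases}
t-\delta & \text{if $w(x)=t$ is a jump and $x\notin M_t/K$,}\\
w(x) & \text{otherwise.}
\end{cases}
\]
Let $\bar F'_\tau=\{x\mid w'(x)\geq\tau\}$. For each jump $t$ we have
$\bar F'_t=M_t/K$ and $\bar F'_{t-\delta}=\bar F_t$. So each $\bar F'_\tau$ is a
normal subgroup, and (F1) and (F3) hold. For (F2), let $x,y$ have positive
weights $w(x)=s$ and $w(y)=t$, with $[x,y]\neq1$. If $w([x,y])>s+t$, then
$w'([x,y])>s+t$ by the choice of~$\delta$. If $w([x,y])=s+t$ and the weight of
$[x,y]$ has been lowered, then by \eqref{eqn:subring} the weight of $x$ or of
$y$ has been lowered too. In all cases $w'([x,y])\geq w'(x)+w'(y)$. Hence
$\bar F'$ is a normal filtration in~$\bar S$.

By \eqref{eqn:symmetry},
\[
2\bigl(\mu_n(\bar F')-\mu_n(\bar F)\bigr)
=\sum_{\rho_t\neq0}\rho_t\bigl(f(t-\delta)-f(t)+f(b-t-\delta)-f(b-t)\bigr) \, .
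\]
Consider one term of this sum, and put $t'=1-(b-t)$. Then $0\leq t'<t-\delta$.
Using first the symmetry of $f$ and then its concavity, we find that
\[
f(b-t-\delta)-f(b-t)=f(t'+\delta)-f(t')\geq f(t)-f(t-\delta) \, .
\]
So $\mu_n(\bar F')\geq\mu_n(\bar F)$. But $\sum_tt^2\ell_t$ is strictly smaller
for $\bar F'$ than for~$\bar F$, contrary to the definition of $F(\bar S)$.
\end{proof}

\begin{corollary}
\label{coroll:tests}
\leavevmode
\begin{enumerate}
\item
If $H$ is a section of $S$ of class at most~$c$, where $c\geq1$, then
$\ell(H)\leq m_{c+1}(S)$.
\item
If $F$ is a normal filtration in $S$, and $0<\theta\leq1$ and $n\geq2$, then
\[
\sum_{t\leq\theta}f_n(t/\theta)\,\ell_t(F)\leq m_n(S) \, .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the subgroups $\gamma_{\lceil(c+1)t\rceil}(H)$ form a filtration
in~$H$. Its jumps are among the numbers $j/(c+1)$ with $1\leq j\leq c$, at which
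$f_{c+1}$ takes the value~$1$. So $\ell(H)\leq m_{c+1}(H)$. For (2), the
subgroups $F_{\theta t}F_{\theta+}/F_{\theta+}$ form a filtration in
$S/F_{\theta+}$, and the displayed sum is its measure~$\mu_n$. In both cases
Theorem~\ref{thm:replacement} completes the proof.
\end{proof}

\section{Halving the class}
\label{section:halving}
\noindent
In this section $p^k$ is the largest order of a characteristic abelian subgroup
of~$S$, and $N$ has largest order among the characteristic subgroups of class at
most two. We abbreviate $m_n(S)$ to~$m_n$. By Remark~\ref{rk:class}, every
characteristic filtration $F$ satisfies
\begin{equation}
\label{eqn:tails}
\sum_{t>1/2}\ell_t(F)\leq k \qquad\text{and}\qquad
\sum_{t>1/3}\ell_t(F)\leq\ell(N) \, .
\end{equation}

\begin{proposition}
\label{prop:square}
Every abelian section of $S$ has order at most $\abs{N}^2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{coroll:tests}\,(1) it suffices to show that $m_2\leq2\ell(N)$.
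Take a characteristic filtration $F$ with $\mu_2(F)=m_2$.
Corollary~\ref{coroll:tests}\,(2) with $\theta=2/3$ gives
\[
m_2=3\mu_2(F)-2m_2
\leq3\sum_tf_2(t)\ell_t(F)-2\sum_{t\leq2/3}f_2(3t/2)\ell_t(F) \, .
\]
On the intervals $(0,\frac13]$, $[\frac13,\frac12]$, $[\frac12,\frac23]$ and
$[\frac23,1]$, the coefficient of $\ell_t(F)$ on the right is $0$, $12t-4$, $2$
and $6-6t$ respectively. It never exceeds~$2$, so the result follows
from~\eqref{eqn:tails}.
\end{proof}

\begin{lemma}
\label{lemma:halving}
For all $n\geq2$ we have $m_n\leq m_{n/2+1}+k$.
\end{lemma}

\begin{proof}
Take a characteristic filtration $F$ with $\mu_n(F)=m_n$. Put $n'=n/2+1$ and
$\theta=n'/n$, so that $1/2<\theta\leq1$. For $t\leq1/2$ we have
\[
f_{n'}(t/\theta)=\min(nt,\,1,\,n'-nt)=\min(nt,1)=f_n(t) \, .
\]
By Corollary~\ref{coroll:tests}\,(2), the terms with $t\leq1/2$ therefore
contribute at most $m_{n'}$ to $\mu_n(F)$. Since $f_n\leq1$, the remaining terms
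contribute at most $k$ by~\eqref{eqn:tails}.
\end{proof}

\begin{proposition}
\label{prop:classc}
Let $j\geq0$ be an integer. If $H$ is a section of $S$ of class at most $2^j+1$,
then $\ell(H)\leq\ell(N)+(j+6)k$.
\end{proposition}

\begin{proof}
The map $n\mapsto n/2+1$ halves $n-2$. So Corollary~\ref{coroll:tests}\,(1) and
$j+1$ applications of Lemma~\ref{lemma:halving} give
\[
\ell(H)\leq m_{2^j+2}\leq m_{5/2}+(j+1)k \, .
\]
It remains to show that $m_{5/2}\leq\ell(N)+5k$. Take a characteristic
filtration $F$ with $\mu_{5/2}(F)=m_{5/2}$, and put
$\sigma=\sum_{t\leq1/3}t\,\ell_t(F)$. The difference $f_3(t)-f_{5/2}(t)$ is
nonnegative, and equals $t/2$ for $t\leq1/3$. Hence
\[
m_{5/2}+\sigma/2\leq\mu_3(F)\leq m_3\leq m_{5/2}+k \, ,
\]
by Lemma~\ref{lemma:halving} again. So $\sigma\leq2k$, and \eqref{eqn:tails}
gives $m_{5/2}\leq\frac52\sigma+\ell(N)\leq5k+\ell(N)$.
\end{proof}

\section{Cubic action}
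\label{section:cubic}
\noindent
The first lemma is essentially due to Thompson~\cite{Thompson}; versions which
control the exponent were given by Laffey~\cite{Laffey} and by
Gonz\'alez-S\'anchez and Klopsch~\cite{GSK}. We include the proof of a form
which covers all primes.

\begin{lemma}
\label{lemma:Thompson}
Let $G$ be a finite $p$-group, and let $q=p^e$ with $e\geq2$. Then $G$ has a
subgroup of class at most two and exponent at most $p^{e+1}$ whose order is at
least $\abs{G:G^qG'}$.
\end{lemma}

\begin{proof}
Choose $H\leq G$ minimal subject to $\abs{H:H^qH'}\geq\abs{G:G^qG'}$, and put
$W=H^qH'$. Suppose that $[W,H]\neq1$, and pick $U\trianglelefteq H$ of index $p$
in $[W,H]$. The commutator map $W\times H\to[W,H]/U$ is bimultiplicative. Its
kernels $W_0\leq W$ and $M\leq H$ satisfy $\abs{W:W_0}=\abs{H:M}>1$. As
$[M,H,M]\leq U$, the Three Subgroups Lemma gives $M'\leq W_0$. Let $x\in M$ and
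$y\in H$. Since $p$ divides $\binom q2$ and $y^q\in W$, we have
\[
[x^q,y]\equiv[x,y]^q\equiv[x,y]^q[x,y,y]^{\binom q2}\equiv[x,y^q]\equiv1
\pmod U \, .
\]
Hence $M^qM'\leq W_0$ and $\abs{M:M^qM'}\geq\abs{H:W}$, a contradiction.

So $W\leq Z(H)$. Thus $H$ has class at most two, and $H'$ has exponent at
most~$q$. It follows that $x\mapsto x^{pq}$ is a homomorphism from $H$ to~$W$.
Its kernel has the required properties.
\end{proof}

\noindent
The same method gives a statement about modules. For abelian groups and
quadratic action, compare \cite[Theorem~1.13]{HPPS}.

\begin{lemma}
\label{lemma:cubic}
Let $B$ be a finite $p$-group of class at most two which acts on a finite
abelian $p$-group~$V$. Then there is a subgroup $H\leq B$ with
$\abs{B:H}\leq\abs{V}$ and $[V,H;3]=0$.
\end{lemma}

\begin{proof}
Choose $H\leq B$ with $\abs{H}/\abs{[V,H;2]}$ as large as possible, and minimal
subject to this. Comparison with $B$ shows that $\abs{H}\geq\abs{B}/\abs{V}$.
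Let $I$ be the augmentation ideal of $\mathbb{Z}H$, and put $V_i=[V,H;i]=VI^i$.

Suppose that $V_3\neq0$, and let $U$ be a submodule of index $p$ in~$V_3$. Then
$V_4\leq U$, so $(v,h)\mapsto v(h-1)$ defines a nontrivial pairing
$V_2\times H\to V_3/U$ which is a homomorphism in each variable. Its kernels
$W\leq V_2$ and $M\leq H$ satisfy $\abs{V_2:W}=\abs{H:M}>1$.

Let $x,x'\in M$ and $y\in H$, and put $z=[x',y]$. Then $z$ is central, and
\[
(x'-1)(y-1)-(y-1)(x'-1)=yx'(z-1) \, .
\]
So $z-1\in I^2$, and modulo $I^4$ we have
\[
(x-1)(x'-1)(y-1)\equiv(x-1)(y-1)(x'-1)+(z-1)(x-1) \, .
\]
Both terms on the right map $V$ into $[V_2,M]\leq U$. Hence $[V,M;2]\leq W$, and
so $\abs{M}/\abs{[V,M;2]}\geq\abs{H}/\abs{V_2}$. This contradicts the choice
of~$H$.
\end{proof}

\begin{remark}
\label{rk:Kaloujnine}
We recall a theorem of Kaloujnine \cite[III.2]{Huppert}. Suppose that a group
$H$ acts on a group~$D$, and centralizes each factor of an $H$-invariant normal
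series of $D$ of length~$n$. Then $\gamma_n(H)$ centralizes~$D$.
\end{remark}

\begin{proposition}
\label{prop:class21}
Let $E$, $D$ and $N$ be normal subgroups of $S$ with $[D,S]\leq E\leq Z(D)$.
Suppose that $N\leq H\leq S$, and that both $N$ and $H/N$ have class at most
two. Then $H$ has a subgroup of class at most $21$ and index at most
$\abs{E}\abs{C_H(D)}$.
\end{proposition}

\begin{proof}
Put $K=C_H(D)$, and consider the two $H$-invariant series
\begin{gather*}
E\geq E\cap N\geq E\cap N'\geq1 \, ,\\
K\geq K\cap H'N\geq K\cap N\geq K\cap N'\geq1 \, .
\end{gather*}
All seven factors are abelian and centralized by~$N$. So their direct sum $V$ is
a module for $H/N$, of order $\abs{E}\abs{K}$. By Lemma~\ref{lemma:cubic} there
is a subgroup $H_0$ of $H$, of index at most $\abs{V}$, with $[V,H_0;3]=0$. Then
$[E,H_0;9]=1$ and $[K,H_0;12]=1$.

The group $D$, followed by its central subgroups $[E,H_0;i]$ for $0\leq i\leq9$,
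forms a normal series of length ten whose factors are centralized by~$H_0$. So
$\gamma_{10}(H_0)\leq K$ by Remark~\ref{rk:Kaloujnine}, and therefore
$\gamma_{22}(H_0)=1$.
\end{proof}

\section{Subgroups of bounded exponent}
\label{section:exponent}
\noindent
In this section we assume that every characteristic abelian subgroup of $S$ has
rank at most~$r$. Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Let $N$ now have
largest order among the characteristic subgroups of class at most two and
exponent dividing~$q$.

We first construct a substitute for a critical subgroup. We need the following
theorem of Alperin \cite{Alperin}, \cite[III.12.1]{Huppert}. Let $p^e>2$, and
let $E$ be maximal among the abelian normal subgroups of exponent at most $p^e$
in a finite $p$-group~$R$. Then $E$ contains every element of $C_R(E)$ of order
at most~$p^e$.

\begin{lemma}
\label{lemma:critical}
There are characteristic subgroups $E$ and $D$ of $S$ such that
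$[D,S]\leq E\leq Z(D)$ and $\ell(E)\leq3r$, and such that every subgroup of
$C_S(D)$ is generated by $3r$ elements.
\end{lemma}

\begin{proof}
Let $E$ be maximal among the characteristic abelian subgroups of exponent at
most~$p^3$. Then $\ell(E)\leq3r$. Put
\[
D=\{x\in C_S(E)\mid xE\in\Omega_1(Z(S/E))\} \qquad\text{and}\qquad R=C_S(D) \, .
\]
These subgroups are characteristic, and we have $[D,S]\leq E\leq Z(D)$ and
$E\leq Z(R)$.

Define $Y$ by $Y/E=\Omega_1(Z(R/E))$. Then $Y$ has class at most two, and $Y'$
has exponent at most~$p$. So $y\mapsto y^{p^3}$ is a homomorphism on~$Y$. Its
kernel $Y_0$ is characteristic in $S$ and contains~$E$. Suppose that
$Y_0\neq E$. Then there is an element $y\in Y_0\setminus E$ with
$yE\in\Omega_1(Z(S/E))$. It lies in $D\cap R=Z(D)$, so $\Omega_3(Z(D))>E$,
contrary to the choice of~$E$. Hence $Y_0=E$.

Any normal subgroup of $R$ which properly contains $E$ contains an element of
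$Y\setminus E$, and so has exponent greater than~$p^3$. Alperin's theorem now
shows that every subgroup of $R$ of exponent at most $p^3$ lies in~$E$. By
Lemma~\ref{lemma:Thompson} with $e=2$, every subgroup $G\leq R$ therefore
satisfies $\abs{G:\Phi(G)}\leq\abs{E}$.
\end{proof}

\begin{lemma}
\label{lemma:charExponent}
Let $X$ be a characteristic subgroup of $S$ of exponent at most~$p^j$, where
$j\geq1$.
\begin{enumerate}
\item
If $X$ has class at most two, then $\ell(X)\leq\ell(N)+2jr$.
\item
If $X$ has class at most $2^j$, then $\ell(X)\leq\ell(N)+j(j+8)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $Z=Z(X)$ and $V=X/Z$. Then $\ell(Z)\leq jr$. The identity
$[x^p,y]=[x,y^p]$ shows that the preimage in $X$ of $\Omega_1(V^p)$ is abelian.
It is characteristic in~$S$, so $V^p$ has rank at most~$r$. Hence the preimage
$X_1$ of $\Omega_1(V)$ has index $\abs{V^p}\leq p^{jr}$ in~$X$. The group $X_1'$
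has exponent at most~$p$, so $x\mapsto x^q$ is a homomorphism from $X_1$ to~$Z$.
Its kernel is characteristic in~$S$, of class at most two and exponent
dividing~$q$, and so has order at most~$\abs{N}$. This proves~(1).

For (2), the characteristic abelian subgroups of $X$ have order at most
$p^{jr}$. Proposition~\ref{prop:classc}, applied to the group~$X$, gives a
characteristic subgroup of $X$ of class at most two and index at most
$p^{(j+6)jr}$. Now apply (1) to that subgroup.
\end{proof}

\noindent
Restricted filtrations allow us to extend this bound to subgroups which are not
characteristic. This supplies the last step in the proof of
Theorem~\ref{thm:rank}.

\begin{proposition}
\label{prop:exponent}
Suppose that $H\leq S$ has a central series of length $h\geq1$ with elementary
abelian factors. Then
\[
\ell(H)\leq\ell(N)+(h^2+10h+11)\,r \, .
\]
\end{proposition}

\begin{proof}
Let the series be $H=H_1\geq H_2\geq\cdots$, with $H_i=1$ for $i>h$. Assign to
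$t>0$ the subgroup $H_i$, where $i\geq1$ is least such that $t\leq2^{i-h}$.
Since $[H_i,H]H_i^p\leq H_{i+1}$, this defines a restricted filtration. Its jumps
are at least $\varepsilon=2^{1-h}$. So for $f(t)=\min(t/\varepsilon,1)$ its
measure $\mu_f$ is $\ell(H)$.

By Proposition~\ref{prop:optimal} there is a characteristic restricted
filtration $F$ in $S$ with
\[
\ell(H)\leq\mu_f(F)=\frac1\varepsilon\int_0^\varepsilon\ell(F_t)\,dt \, .
\]
If $2^{-j}<t\leq2^{1-j}$, then by Remark~\ref{rk:class} the group $F_t$ has
class at most $2^j$ and exponent at most~$p^j$.
Lemma~\ref{lemma:charExponent}\,(2) now gives
\[
\ell(H)\leq\ell(N)+r\sum_{j\geq h}2^{h-1-j}j(j+8)=\ell(N)+(h^2+10h+11)\,r \, .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin}
J.~L. Alperin.
\newblock Centralizers of abelian normal subgroups of $p$-groups.
\newblock {\em J. Algebra}, 1:110--113, 1964.

\bibitem{Chermak}
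A.~Chermak.
\newblock Fusion systems and localities.
\newblock {\em Acta Math.}, 211(1):47--139, 2013.

\bibitem{CD}
A.~Chermak and A.~Delgado.
\newblock A measuring argument for finite groups.
\newblock {\em Proc. Amer. Math. Soc.}, 107(4):907--914, 1989.

\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal.
\newblock {\em Analytic pro-$p$ groups}.
\newblock Cambridge University Press, second edition, 1999.

\bibitem{DuanAn}
J.~Duan and L.~An.
\newblock Quadratic elements in finite $p$-groups and applications to
  {O}liver's $p$-group conjecture.
\newblock arXiv:2611.15156, 2026.

\bibitem{GSK}
J.~Gonz\'alez-S\'anchez and B.~Klopsch.
\newblock On $w$-maximal groups.
\newblock {\em J. Algebra}, 328:155--166, 2011.
\newblock arXiv:1003.6048.

\bibitem{Gorenstein}
D.~Gorenstein.
\newblock {\em Finite groups}.
\newblock Chelsea, New York, second edition, 1980.

\bibitem{GHM}
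D.~J. Green, L.~H\'ethelyi, and N.~Mazza.
\newblock On a strong form of {O}liver's $p$-group conjecture.
\newblock {\em J. Algebra}, 342:1--15, 2011.
\newblock arXiv:1003.1904.

\bibitem{HPPS}
Z.~Halasi, K.~Podoski, L.~Pyber, and E.~Szab\'o.
\newblock On $p$-groups with a maximal elementary abelian normal subgroup of
  rank~$k$.
\newblock arXiv:2305.02037, 2023.

\bibitem{Huppert}
B.~Huppert.
\newblock {\em Endliche {G}ruppen. {I}}.
\newblock Springer-Verlag, Berlin, 1967.

\bibitem{Kempf}
G.~R. Kempf.
\newblock Instability in invariant theory.
\newblock {\em Ann. of Math. (2)}, 108:299--316, 1978.

\bibitem{Kourovka}
E.~I. Khukhro and V.~D. Mazurov, editors.
\newblock {\em Unsolved problems in group theory. The Kourovka Notebook}.
\newblock arXiv:1401.0300.

\bibitem{Laffey}
T.~J. Laffey.
\newblock The minimum number of generators of a finite $p$-group.
\newblock {\em Bull. London Math. Soc.}, 5:288--290, 1973.

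\bibitem{Lazard}
M.~Lazard.
\newblock Groupes analytiques $p$-adiques.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 26, 1965.

\bibitem{Oliver}
B.~Oliver.
\newblock Equivalences of classifying spaces completed at odd primes.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 137(2):321--347, 2004.

\bibitem{Olshanskii}
A.~Yu. Ol'shanskii.
\newblock The number of generators and orders of abelian subgroups of finite
  $p$-groups.
\newblock {\em Math. Notes}, 23:183--185, 1978.

\bibitem{Sabatini}
L.~Sabatini.
\newblock Nilpotent subgroups of class $2$ in finite groups.
\newblock arXiv:2107.13506, 2021.

\bibitem{Thompson}
J.~G. Thompson.
\newblock A replacement theorem for $p$-groups and a conjecture.
\newblock {\em J. Algebra}, 13:149--151, 1969.

\end{thebibliography}

\end{document}
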